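\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{remark}{\sc Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Operator roots of memory kernels and the Markov approximation\\
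for open quantum systems at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.}
We consider a $d$-level quantum system coupled with strength $\lambda$ to a
Bose field in a stationary Gaussian state. In the weak coupling limit its
reduced dynamics $\Phi(t)$ is close to a Lindblad semigroup for times of order
$\lambda^{-2}$. The known extensions of this fact to all times rely on a Fermi
Golden Rule condition. We remove this condition. If the correlation functions
of the field have a finite first moment, then $\Phi(t)$ stays, for all
$t\ge0$, within $O(\lambda^2)$ of a trace preserving semigroup and within
$O(|\lambda|^{2\alpha})$ of a Lindblad semigroup, where $\alpha>0$ depends only
on $d$. Both estimates are uniform in the Hamiltonian of the system. The order
$\lambda^2$ is optimal, and for correlations decaying like $t^{-2}$ an
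approximating semigroup need not exist. The first generator is an operator root
of the transfer function of the Nakajima--Zwanzig equation. We construct this
root without any analytic continuation. The second generator comes from a
stability theorem for quantum dynamical semigroups. When the Golden Rule
condition does hold, we obtain the error $O(\lambda^2)$ for the Davies
semigroup, in place of the known $O(|\lambda|^{1/4})$ for polynomially decaying
correlations.
}

\section{Introduction}\label{Intro}

The subject of this paper is the Hamiltonian
\begin{equation}\label{Ham}
 H=H_S\otimes 1+1\otimes H_R+\lambda\sum_a Q_a\otimes B_a .
\end{equation}
Here the sum is finite, $H_S$ and $Q_a$ are Hermitian $d\times d$ matrices,
$H_R$ generates the evolution of a free Bose field (the reservoir), and the
$B_a$ are field operators. The reservoir starts in a centered Gaussian
(quasi-free) state $\langle\,\cdot\,\rangle$ which is invariant under the free
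evolution. The vacuum, thermal states and products of thermal states with
different temperatures are all allowed. Let $\Phi(t)\rho$ be the state of the
$d$-level system at time $t$ if at time $0$ it is in the state $\rho$ and
uncorrelated with the reservoir. Each $\Phi(t)$ is a {\em channel}, that is, a
completely positive trace preserving map. Maps on matrices are measured in the
diamond norm (the completely bounded trace norm), in which channels have norm
one.

The reservoir enters $\Phi$ only through the bounded functions
$C_{ab}(t)=\langle B_a(t)B_b\rangle$. We put
\begin{equation}\label{hdef}
 h(t)=4\lambda^2\sum_{a,b}\|Q_a\|\,\|Q_b\|\,|C_{ab}(t)|,\qquad
 \Gamma=\int_0^\infty h(t)\,dt,\qquad \eps=\int_0^\infty t\,h(t)\,dt .
\end{equation}
Our only assumption is that $\eps<\infty$. Then $\Gamma<\infty$, too, and both
numbers are proportional to $\lambda^2$.

The family $\Phi(t)$ is not a semigroup. In applications it is usually
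replaced by a semigroup of channels $e^{tL}$. The generators $L$ of such
semigroups were described in~\cite{GKS,Lin} and are called Lindblad
generators. The replacement is used for arbitrarily large $t$, for example in
the study of metastable and stationary states. This leads to the following
question: {\em Does every weakly coupled system possess a Lindblad generator
$L$ such that $\Phi(t)-e^{tL}$ is small on the whole half-line $t\ge0$?}

The classical result is due to {\sc E.\,B.\,Davies}~\cite{Dav}. It provides an
explicit Lindblad generator $L_D$, of second order in $\lambda$, such that
$\Phi(t)-e^{tL_D}\to0$ as $\lambda\to0$ with $\lambda^2t$ bounded. Longer times
have been reached under a {\em Fermi Golden Rule condition}, which requires
that $e^{tL_D}$ already drive every state to a unique stationary one. Under
conditions of this type, return to equilibrium was proved by {\sc
V.\,Jak\v si\'c} and {\sc C.-A.\,Pillet}~\cite{JP} using resonances, and by
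{\sc W.\,De\,Roeck} and {\sc A.\,Kupiainen}~\cite{DK} using a polymer
expansion. For thermal reservoirs satisfying the Golden Rule condition, {\sc
M.\,K\"onenberg} and {\sc M.\,Merkli}~\cite{KM} and {\sc
M.\,Merkli}~\cite{Mer20,Mer22} answered the above question affirmatively. The
bound for $\sup_t\|\Phi(t)-e^{tL_D}\|$ is $O(\lambda^2)$ under analyticity
assumptions which force exponential decay of the correlations~\cite{Mer20}. It
is $O(|\lambda|^{1/4})$ for correlations decaying like $t^{-4}$ or
faster~\cite{Mer22}.

The Golden Rule condition can fail for simple reasons. The system may have
dark states or approximately conserved quantities, or its transition
frequencies may lie outside the band of the reservoir. The evolution can then
involve several time scales beyond $\lambda^{-2}$, and the Davies semigroup can
be wrong by a quantity of order one (see Sect.~\ref{Examples}). Moreover, the
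estimates just quoted are not uniform when transition frequencies approach
each other. Lindblad equations which do not depend on the level spacing were
derived by {\sc E.\,Mozgunov} and {\sc D.\,Lidar}~\cite{ML} and by {\sc
F.\,Nathan} and {\sc M.\,S.\,Rudner}~\cite{NR}, and Markovian equations of
higher order were studied in~\cite{AN}. These equations hold up to a small
residual term. Without information on the relaxation rates, the resulting
bounds for the solutions grow with time. To our knowledge, the question has
remained open in the absence of a Golden Rule condition.

In the present work we answer it with no condition on $H_S$, on the $Q_a$ or
on the relaxation rates. We prove that there are a generator $G$, preserving
trace and Hermiticity, and a Lindblad generator $L$ such that
\begin{equation}\label{Main}
 \sup_{t\ge0}\|\Phi(t)-e^{tG}\|\le C\,d^{\,8}\eps,\qquad\quad
 \sup_{t\ge0}\|\Phi(t)-e^{tL}\|\le C_d\,\eps^{\alpha},
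\end{equation}
where $C$ is an absolute constant while $C_d$ and $\alpha>0$ depend only on
$d$.

We start from an idea of {\sc R.\,Mennicken} and {\sc
A.\,K.\,Motovilov}~\cite{MM}. For the transfer function $A_1-z+V_1(z)$ of a
$2\times2$ operator matrix they define the value $V_1(Y)$ at an operator
argument, solve the equation $Y=A_1+V_1(Y)$, and split off the linear factor
$Y-z$ from the transfer function. All the resonances are thereby collected in
one operator, and nothing has to be known about their widths or mutual
distances. This is the feature we need. Related fixed point equations occur in
the theory of delay equations~\cite{Dri} and, for quantum master equations, in
the work of {\sc K.\,Nestmann, V.\,Bruch} and {\sc
M.\,R.\,Wegewijs}~\cite{NBW}. The construction of~\cite{MM} uses analytic
continuation to an unphysical sheet, which is not available when correlations
decay polynomially. Also, an operator root need not generate completely
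positive maps. Most of the paper is spent on these two difficulties.

In Sect.~\ref{Kernel} we derive an equation with memory for $\Phi$ and show
that its kernel has first moment $O(\eps)$. In Sect.~\ref{Basic} we define a
convex set of admissible values of the transfer function at an operator
argument and obtain a root from Kakutani's theorem.

Sect.~\ref{Factor} contains the factorization of the transfer function and the
first estimate~(\ref{Main}). There we also show that the Golden Rule condition
and $\eps<\infty$ give the error $O(\lambda^2)$ for the Davies semigroup
itself. This improves both the order and the decay assumption of~\cite{Mer22}.

In Sect.~\ref{CP} we prove that a semigroup which stays close to the set of
channels is uniformly close to a Lindblad semigroup. This gives the second
estimate~(\ref{Main}), our main result (Theorem~\ref{ThMain}). The exponent
$\alpha$ comes from the \L ojasiewicz inequality, and we do not determine its
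best value.

The examples of Sect.~\ref{Examples} show that the first estimate has the
optimal order and that the decay assumption is sharp on the scale of power
laws. Appendix~\ref{App} collects the facts on Lindblad generators which are
used in Sect.~\ref{CP}.

\section{Transfer function: Resummation of the Dyson series}\label{Kernel}

Let $\cR$ be the real algebra of linear maps on $d\times d$ matrices which
preserve Hermiticity. Let $\cS$ consist of those elements of $\cR$ whose values
are traceless matrices, so that $\cS\cR\subset\cS$. The map
$A=-\ri[H_S,\cdot\,]$ belongs to $\cS$, and $U(t)=e^{tA}$ is a channel for all
$t\in\R$.

We recall the Dyson series. For a label $\ell=(a,\pm)$ put
$J_{(a,+)}\rho=-\ri Q_a\rho$ and $J_{(a,-)}\rho=\ri\rho\,Q_a$, and let
$$
 c_{(a,\pm),(b,+)}(t)=C_{ab}(t),\qquad
 c_{(a,\pm),(b,-)}(t)=\overline{C_{ab}(t)} .
$$
A {\em chord} is a pair of times $(u,v)$, $u<v$, which we also regard as an
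interval. A {\em diagram} $\pi$ is a set of $m\ge1$ chords with distinct end
points $t_1<\dots<t_{2m}$. Its {\em span} is $[t_1,t_{2m}]$, and its {\em gaps}
are the intervals $(t_i,t_{i+1})$. Diagrams are integrated with the measure
$d\pi=\sum_m\frac1{m!}\prod_{i=1}^m du_i\,dv_i$. For a map-valued function $F$
on $[0,\infty)$ set
$$
 \cW_F(\pi)=\lambda^{2m}\sum_{\ell_1,\dots,\ell_{2m}}
 \Bigl(\prod_{(t_i,t_j)\in\pi}c_{\ell_j,\ell_i}(t_j-t_i)\Bigr)\,
 J_{\ell_{2m}}F(t_{2m}-t_{2m-1})\cdots J_{\ell_2}F(t_2-t_1)J_{\ell_1}.
$$
If $\|F(t)\|\le1$ for all $t$, then
\begin{equation}\label{West}
 \|\cW_F(\pi)\|\le h(\pi):=\prod_{(u,v)\in\pi}h(v-u).
\end{equation}
Expanding the evolution in $\lambda$ and applying Wick's theorem, one obtains
the standard formula (see, e.\,g.,~\cite{DK})
\begin{equation}\label{Dyson}
 \Phi(t)=U(t)+\int_{\pi\subset(0,t)}U(t-t_{2m})\,\cW_U(\pi)\,U(t_1)\,d\pi .
\end{equation}
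By~(\ref{West}) it converges absolutely, with the majorant $e^{\Gamma t}$.

Two chords {\em cross} if each contains exactly one end point of the other. A
diagram is {\em connected} if the graph of crossings of its chords is
connected. We shall use the following observation.
\begin{itemize}
\item[$(*)$] A chord which crosses no chord of a connected diagram $\pi$
contains either all end points of $\pi$ or none of them.
\end{itemize}
Indeed, each chord of $\pi$ has both ends inside the given chord or both ends
outside it, and chords of these two kinds do not cross.

Define $K(s)$ as the integral of $\cW_\Phi(\pi)$ over the connected diagrams
with span $[0,s]$. That is, we fix $t_1=0$ and $t_{2m}=s$, integrate over the
other times, and sum over $m$ and the connected pairings. Let $w(s)$ be the same
integral of $h(\pi)$. Note that the gaps in $K$ carry the full dynamics $\Phi$.
Such a resummation is known in physics as a bold-line expansion (see,
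e.\,g.,~\cite{GRM}). Since $\|\Phi(t)\|=1$, it gives $\|K(s)\|\le w(s)$.

\begin{lemma}\label{LKernel}
Let $\eps\le1/11$. Then
\begin{equation}\label{Moments}
 \int_0^\infty s\,w(s)\,ds\le2\eps,\qquad
 \int_0^\infty\bigl(w(s)-h(s)\bigr)ds\le6\Gamma\eps,\qquad
 \int_0^\infty w(s)\,ds\le2\Gamma .
\end{equation}
Moreover, $K(s)\in\cS$ and
\begin{equation}\label{NZ}
 \Phi'(t)=A\Phi(t)+\int_0^tK(s)\Phi(t-s)\,ds,\qquad\Phi(0)=I .
\end{equation}
\end{lemma}

\begin{proof}
The integrals in~(\ref{Moments}) run over connected diagrams modulo
translation. Number the $m$ chords and bound the indicator of connectedness by
the sum, over the $m^{m-2}$ trees on $\{1,\dots,m\}$, of the indicators that
adjacent chords cross. Choose a chord as the root and remove the translations
by fixing its left end. The chords containing a given point have total weight
$\iint_{u<0<v}h(v-u)\,du\,dv=\eps$. Hence those crossing a given chord have
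weight at most $2\eps$. Integration from the leaves to the root gives the bound
$(2\eps)^{m-1}\Gamma$ for each tree. If the length of the root is inserted as a
factor, it gives $(2\eps)^{m-1}\eps$. The length of the span is at most the sum
of the lengths of the chords, and $m^{m-1}/m!\le e^{m-1}$. Therefore
$$
 \int s\,w\,ds\le\eps\sum_{m\ge1}(2e\eps)^{m-1},\qquad
 \int(w-h)\,ds\le\Gamma\sum_{m\ge2}\frac{(2e\eps)^{m-1}}{m}.
$$
Since $2e\eps<1/2$, this proves~(\ref{Moments}).

In a diagram of~(\ref{Dyson}) single out the connected component containing the
last end point, and let $[u,v]$ be its span. By~$(*)$ every other chord lies in
a gap of this component or in $(0,u)$. Conversely, these intervals may be
filled with arbitrary diagrams, or left empty, independently of each other.
By~(\ref{Dyson}), summing over the fillings replaces $U$ by $\Phi$ on each
interval. The rearrangement is justified by absolute convergence. Thus
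$$
 \Phi(t)=U(t)+\iint_{0<u<v<t}U(t-v)K(v-u)\Phi(u)\,du\,dv,
$$
which is the integral form of~(\ref{NZ}). The sum over the sign in the last
label of $\cW_\Phi(\pi)$ produces a commutator, so the values of $K(s)$ are
traceless. Taking adjoints amounts to reversing the signs in all labels, so
$K(s)\in\cR$.
\end{proof}

For $\Real z>0$ the Laplace transform of $\Phi$ is the inverse of the
{\em transfer function}
\begin{equation}\label{Transfer}
 M(z)=z-A-\widehat K(z),\qquad\widehat K(z)=\int_0^\infty e^{-zs}K(s)\,ds .
\end{equation}
This function is defined for $\Real z\ge0$. In general it has no analytic
continuation through the imaginary axis.

\section{The basic equation in the absence of analytic continuation}\label{Basic}

Following~\cite{MM}, we would like to solve $Y=A+\widehat K(Y)$ with
$\widehat K(Y)=\int_0^\infty K(s)e^{-sY}ds$. If $e^{tY}$ has decaying modes,
however, then $e^{-sY}$ grows exponentially and the integral may diverge. We
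first construct a bounded substitute for $e^{-sY}$. Throughout this section
$n=d^2$, $\eps\le1/11$, and
$$
 \cG=\{Y\in\cR:\ \|e^{tY}\|\le2\ \text{ for all }t\ge0\}.
$$

\begin{lemma}\label{LInverse}
There is an absolute constant $c_0\ge6$ with the following property. Let
$Y\in\cG$ have its spectrum in the open left half-plane. Then there is a
piecewise continuous family $E_s\in\cR$, $s>0$, such that $\|E_s\|\le13n$ and
\begin{equation}\label{Eest}
 \int_0^\infty\bigl\|E_se^{tY}-\mathbf 1_{\{t\ge s\}}e^{(t-s)Y}\bigr\|\,dt
 \le c_0n^4s .
\end{equation}
\end{lemma}

\begin{proof}
We estimate functions of $T=e^{sY}$ in the Wiener algebra modulo a Blaschke
product, a device familiar from~\cite{Nik}. For $f(x)=\sum_jf_jx^j$ on the unit
circle write $|f|_W=\sum_j|f_j|$. If $f$ is analytic in the disc, then
$\|f(T)\|\le2|f|_W$. If $f$ is a Blaschke product of degree at most $n$, then
$\|f'\|_{H^1}\le n$, and Hardy's inequality
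$\sum_{j\ge1}|f_j|\le\pi\|f'\|_{H^1}$ (see~\cite[\S\,3.6]{Dur}) gives
\begin{equation}\label{Hardy}
 \sum_{j\ge1}|f_j|\le\pi n,\qquad |f|_W\le5n .
\end{equation}

Let $b$ be the product of the factors $(x-\mu)/(1-\bar\mu x)$ over the
eigenvalues $\mu$ of $T$ with $|\mu|\ge1-1/(2n)$, counted with algebraic
multiplicity. Let $g=\sum_jg_jx^j$ be the same product over the other
eigenvalues. Since $T\in\cR$, its spectrum is symmetric about the real axis, so
$b$ and $g$ have real coefficients. We have $|b(0)|\ge1/2$, and $b(T)g(T)=0$ by
the Cayley--Hamilton theorem. Put
$$
 q=b/b(0),\qquad p(x)=\frac{1-q(x)}{x},\qquad E_s=p(T).
$$
Then $E_s\in\cR$ is piecewise continuous in $s$, $\|E_s\|\le4\pi n\le13n$, and
$E_sT-I=-q(T)$.

On the unit circle $1=g(x)\sum_jg_jx^{-j}$. Hence, for $k\ge0$,
$$
 q(x)x^k-q(x)g(x)\sum_{j\le k}g_jx^{k-j}=q(x)g(x)\sum_{j>k}g_jx^{k-j}.
$$
The left side is analytic in the closed disc, and its value at $T$ is
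$q(T)T^k$. By~(\ref{Hardy}) the Wiener norm of the right side is at most
$10n\sum_{j>k}|g_j|$. Therefore
\begin{equation}\label{qsum}
 \sum_{k\ge0}\|q(T)T^k\|\le20n\sum_jj\,|g_j| .
\end{equation}
On the circle of radius $r=1+1/(8n^2)$ each factor of $g$ has modulus at most
$$
 \frac{r-|\mu|}{1-r|\mu|}=1+\frac{(r-1)(1+|\mu|)}{1-r|\mu|}\le1+\frac1n,
$$
because $1-r|\mu|\ge1/(4n)$. Thus $\sum_j|g_j|^2r^{2j}\le e^2$, and
$$
 \sum_jj\,|g_j|\le e\Bigl(\sum_jj^2r^{-2j}\Bigr)^{1/2}=O(n^3).
$$
The interval $[0,s)$ contributes at most $26ns$ to~(\ref{Eest}). For
$t=(k+1)s+u$ with $0\le u<s$ the integrand equals
$\|q(T)T^ke^{uY}\|\le2\|q(T)T^k\|$. So~(\ref{Eest}) follows from~(\ref{qsum}).
\end{proof}

For $X\in\cS$, $Y\in\cG$ and an auxiliary parameter $\omega\ge0$ introduce the
residual
\begin{equation}\label{Residual}
 r(t;X,Y,\omega)=Xe^{tY}-\int_0^te^{-\omega s}K(s)\,e^{(t-s)Y}ds
\end{equation}
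and the set
\begin{equation}\label{Vdef}
 \cV_\omega(Y)=\Bigl\{X\in\cS:\ \|X\|\le26n\Gamma,\quad
 \int_0^\infty\|r(t;X,Y,\omega)\|\,dt\le2c_0n^4\eps\Bigr\}.
\end{equation}
We regard $\cV_0(Y)$ as the set of admissible values of $\widehat K(Y)$. It
retains the characteristic property of the function used in~\cite{MM} at all
eigenvalues of $Y$ where $\widehat K$ is defined. Namely, if $X\in\cV_0(Y)$ and
$Y\psi=z\psi$ with $\Real z=0$, then $e^{-tz}r(t)\psi$ is integrable and tends
to $(X-\widehat K(z))\psi$. Hence $X\psi=\widehat K(z)\psi$.

\begin{lemma}\label{LV}
The sets $\cV_\omega(Y)$ are nonempty and convex, and the map
$(\omega,Y)\mapsto\cV_\omega(Y)$ on $[0,\infty)\times\cG$ has a closed graph.
\end{lemma}

\begin{proof}
The residual is affine in $X$, which gives convexity. For fixed $t$ it is
continuous in $(X,Y,\omega)$, so the graph is closed by Fatou's lemma. If $Y$
is as in Lemma~\ref{LInverse}, then
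$X=\int_0^\infty e^{-\omega s}K(s)E_s\,ds$ belongs to $\cV_\omega(Y)$
by~(\ref{Moments}) and~(\ref{Eest}). For any other $Y\in\cG$ apply this to
$Y-\delta I$, $\delta>0$, and take a limit point of the resulting $X$ as
$\delta\to0$.
\end{proof}

The {\em basic equation} now takes the form of an inclusion:
\begin{equation}\label{BasicEq}
 G\in\cG,\qquad G-A\in\cV_0(G).
\end{equation}

\begin{theorem}\label{ThSolve}
If
\begin{equation}\label{Small}
 2c_0n^4\eps<1,
\end{equation}
then Eq.~{\rm(\ref{BasicEq})} has a solution.
\end{theorem}

\begin{proof}
Note that~(\ref{Small}) implies $\eps\le1/11$. For $Y\in\cR$ let $\omega(Y)$ be
the least $\omega\ge0$ such that $Y-\omega I\in\cG$. The bound
$\|e^{tY}\|\le2e^{\omega t}$ implies
$\|e^{tY'}\|\le2e^{(\omega+2\|Y'-Y\|)t}$, so the function $\omega(\cdot)$ is
continuous. On the ball $\{X\in\cS:\|X\|\le26n\Gamma\}$ consider the map
$$
 X\mapsto\cV_\omega(A+X-\omega I),\qquad\omega=\omega(A+X).
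$$
By Lemma~\ref{LV} it has a closed graph, and its values are nonempty convex
subsets of this compact convex ball. Kakutani's theorem~\cite{Kak} provides a
fixed point $X$. Put $Y=A+X-\omega I$ and $r(t)=r(t;X,Y,\omega)$. It remains to
show that $\omega=0$.

By~(\ref{Residual}) the function $F(t)=e^{tY}$ satisfies
$$
 F'(t)=(A-\omega I)F(t)+\int_0^te^{-\omega s}K(s)F(t-s)\,ds+r(t).
$$
By~(\ref{NZ}) the function $\Phi_\omega(t)=e^{-\omega t}\Phi(t)$ satisfies the
same equation with $r=0$. Variation of constants gives
\begin{equation}\label{Variation}
 e^{tY}=\Phi_\omega(t)+\int_0^t\Phi_\omega(t-s)\,r(s)\,ds .
\end{equation}
Hence $\sup_t\|e^{tY}\|\le1+2c_0n^4\eps<2$. Suppose that $\omega>0$. Then the
right side of~(\ref{Variation}) tends to zero as $t\to\infty$. Since the
dimension is finite, $e^{tY}$ decays exponentially. These two facts show that
$Y+\delta I\in\cG$ for small $\delta>0$, contrary to the minimality of
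$\omega$. Thus $\omega=0$, and $G=A+X$ solves~(\ref{BasicEq}).
\end{proof}

\section{Factorization of the transfer function and approximation by a semigroup}
\label{Factor}

\begin{theorem}\label{ThFactor}
Assume~{\rm(\ref{Small})} and let $G$ be a solution of
Eq.~{\rm(\ref{BasicEq})}. Then
\begin{equation}\label{Fact}
 M(z)=W(z)\,(z-G),\qquad\Real z\ge0,
\end{equation}
where $W-I$ is the Laplace transform of a function whose $L^1$-norm is at most
$2c_0n^4\eps<1$. The maps $e^{tG}$ preserve trace and Hermiticity, and
\begin{equation}\label{First}
 \sup_{t\ge0}\|\Phi(t)-e^{tG}\|\le2c_0\,d^{\,8}\eps .
\end{equation}
\end{theorem}

\begin{proof}
Let $X=G-A$ and $r(t)=r(t;X,G,0)$. For $\Real z>0$ the Laplace transform
of~(\ref{Residual}) gives $\widehat r(z)(z-G)=X-\widehat K(z)$. This
is~(\ref{Fact}) with $W=I+\widehat r$, and it extends to $\Real z=0$ by
continuity. Rewriting it as $(z-G)^{-1}=M(z)^{-1}W(z)$ and returning to the
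time variable, we get $e^{tG}=\Phi(t)+\int_0^t\Phi(t-s)r(s)\,ds$, which
implies~(\ref{First}). Finally, $G\in\cS$.
\end{proof}

If~(\ref{Small}) fails, then $\|\Phi(t)-e^{tA}\|\le2\le4c_0d^8\eps$. So the
first estimate~(\ref{Main}) holds for all $\eps$, with $C=4c_0$.

\begin{remark}
If the requirements on trace and Hermiticity are dropped, the same proof
applies to any equation~{\rm(\ref{NZ})} for $n\times n$ matrices with
$\|\Phi(t)\|\le1$, $K\in L^1$ and $\int s\|K(s)\|ds$ small. In particular, it
applies to the operator matrices of~{\rm\cite{MM}} when $A_1$ acts in a space of
finite dimension, with $A=-\ri A_1$ and $K(s)=-B_{10}e^{-\ri sA_0}B_{01}$.
\end{remark}

Next we compare $G$ with the generators of second order perturbation theory.
Let $K_2(s)$ be the value of $\cW_U$ on the single chord $(0,s)$, and put
$$
 R=\int_0^\infty K_2(s)e^{-sA}ds,\qquad
 \overline R=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{-tA}Re^{tA}dt .
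$$
Both maps belong to $\cS$ and are proportional to $\lambda^2$. The Redfield
generator is $A+R$, and the Davies generator is $L_D=A+\overline R$.

\begin{lemma}\label{LRedfield}
Under the conditions of {\rm Theorem~\ref{ThFactor}} one has
$\|G-A-R\|\le C_d\,\Gamma\eps$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
We may assume $\Gamma>0$. Let $X=G-A$, $X'=\int_0^\infty K(s)e^{-sA}ds$ and
$\tau=1/(104n\Gamma)$, so that $\tau\|X\|\le1/4$. Differentiation in $s$ shows
that $\|e^{-sA}e^{sG}-I\|\le2s\|X\|$. In particular, $\|e^{-tG}\|\le2$ for
$0\le t\le\tau$. From
$$
 r(t;X',G,0)=\int_0^tK(s)\bigl(e^{-sA}e^{sG}-I\bigr)e^{(t-s)G}ds
 +\int_t^\infty K(s)e^{-sA}ds\;e^{tG}
$$
and~(\ref{Moments}) we obtain
$\int_0^\tau\|r(t;X',G,0)\|dt\le8\tau\|X\|\eps+4\eps\le6\eps$. The residuals of
$X$ and $X'$ differ by $(X-X')e^{tG}$. Hence
$\tau\|X-X'\|\le2(2c_0n^4+6)\eps$.

It remains to compare $X'$ with $R$. By~(\ref{NZ}) and~(\ref{Moments}) we have
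$\|\Phi(s)-U(s)\|\le2\Gamma s$. So the one-chord term of $K(s)$ differs from
$K_2(s)$ by at most $2\Gamma s\,h(s)$. The other terms are bounded by
$w(s)-h(s)$. Therefore $\|X'-R\|\le8\Gamma\eps$.
\end{proof}

\begin{theorem}\label{ThDavies}
Fix $H_S$, the $Q_a$ and a reservoir with $\int_0^\infty t|C_{ab}(t)|dt<\infty$
for all $a,b$. Suppose that the Golden Rule condition holds, that is,
$e^{t\overline R}\rho\to0$ as $t\to\infty$ for all traceless $\rho$ and
$\lambda\ne0$. Then
$$
 \sup_{t\ge0}\|\Phi(t)-e^{tL_D}\|=O(\lambda^2)\quad\text{as }\lambda\to0 .
$$
\end{theorem}

\begin{proof}
The map $Z\mapsto[A,Z]$ generates a bounded group on $\cS$, and averaging is
the projection onto its kernel along its range. So there is a $Z\in\cS$,
proportional to $\lambda^2$, with $[A,Z]=\overline R-R$. The map $S=I+Z$
preserves the trace. By Lemma~\ref{LRedfield},
$$
 G_1:=S^{-1}GS=L_D+\Delta,\qquad\Delta\in\cS,\quad\|\Delta\|=O(\lambda^4).
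$$
The values of $\Delta$ are traceless and $A$ commutes with $\overline R$. Hence
$\|e^{tL_D}\Delta\|\le C\lambda^4e^{-c\lambda^2t}$ with some $C,c>0$, and
$$
 e^{tG_1}-e^{tL_D}=\int_0^te^{(t-s)L_D}\Delta\,e^{sG_1}ds=O(\lambda^2)
$$
uniformly in $t$. Since $G\in\cG$, also $e^{tG}-e^{tG_1}=O(\lambda^2)$
uniformly in $t$. Now apply~(\ref{First}).
\end{proof}

\section{Complete positivity of the approximating semigroup}\label{CP}

We come to the main result.

\begin{theorem}\label{ThMain}
For each $d$ there are $C_d>0$ and $\alpha\in(0,1]$ such that every
system~{\rm(\ref{Ham})} with $\eps<\infty$ possesses a Lindblad generator $L$
satisfying
$$
 \sup_{t\ge0}\|\Phi(t)-e^{tL}\|\le C_d\,\eps^\alpha .
$$
\end{theorem}

It would not be enough to replace $G$ by the nearest Lindblad generator, since
an arbitrarily small change of the generator may dominate at late times. The
correction has to be made separately on each time scale. As the decaying modes
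disappear, the dynamics is confined to smaller algebras. We therefore work with
an arbitrary algebra $\cA$ of block diagonal matrices, $\cA=\bigoplus_jM_{d_j}$.
Denote by $\fL(\cA)$ the set of generators of semigroups of channels on $\cA$,
and by $\fD(\cA)$ the real space of the maps $-\ri[H,\cdot\,]$ with
$H=H^*\in\cA$. For linear maps $G,L$ on $\cA$ put
$$
 \eta(G)=\sup_{t\ge0}\dist\bigl(e^{tG},\{\text{channels on }\cA\}\bigr),
 \qquad\Theta(G,L)=\sup_{t\ge0}\|e^{tG}-e^{tL}\| .
$$

\begin{theorem}\label{ThStable}
For each $\cA$ there are $C>0$ and $\alpha\in(0,1]$ such that for any linear
map $G$ on $\cA$ with $\eta(G)\le1$ one can find $L\in\fL(\cA)$ with
$\Theta(G,L)\le C\,\eta(G)^\alpha$.
\end{theorem}

This statement is in the spirit of the theorems of {\sc D.\,Kazhdan}~\cite{Kaz}
on approximate unitary representations and of {\sc A.\,Kitaev}~\cite{Kit} on
almost idempotent channels, although we use neither. We shall use the
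\L ojasiewicz inequality~\cite[Corollary~2.6.7]{BCR}: if $f,g$ are continuous
semialgebraic functions on a compact semialgebraic set and $g$ vanishes
wherever $f$ does, then $|g|\le C|f|^\beta$ for some $C,\beta>0$. In particular,
such functions are H\"older continuous.

Fix a sequence of positive numbers $\delta_k\to0$. Call a sequence
{\em negligible} if it is $O(\delta_k^{\,p})$ for every $p$, and {\em moderate}
if it is $O(\delta_k^{-p})$ for some $p$. We write $X_k\approx Y_k$ if
$X_k-Y_k$ is negligible. The theorem will follow from the next assertion.

\begin{lemma}\label{LInduction}
Let $\ft_k\subset\fD(\cA)$ be $m$-dimensional subspaces, each consisting of
mutually commuting maps. Let $G_k$ commute with $\ft_k$, and let $\eta(G_k)$ be
negligible. Then, along a subsequence, there are $L_k\in\fL(\cA)$ commuting
with $\ft_k$ such that $\Theta(G_k,L_k)$ is negligible.
\end{lemma}

\begin{proof}
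We use induction on $\dim\cA$ and, for fixed $\cA$, descending induction on
$m$. The statement is vacuous for $m>\dim\fD(\cA)$. So we assume it for all
algebras of smaller dimension and for the pair $(\cA,m+1)$. We pass to
subsequences without changing the notation. Note that the $e^{tG_k}$ are
bounded uniformly in $t\ge0$ and $k$.

\smallskip
{\em Step 1. Normalization.} The elements of $\ft_k$ are represented by
matrices $H$ with traceless blocks. The commutator of two of them is central in
$\cA$ and has traceless blocks, so it is zero. After a conjugation with a
unitary element of $\cA$, all maps in $\ft_k$ are therefore diagonal in the
basis of matrix units. The algebra $\cC$ of maps commuting with $\ft_k$ is then
determined by a partition of this basis, and we may assume that $\cC$ does not
depend on $k$.

Subtracting an element of $\ft_k$ from both $G_k$ and $L_k$, or multiplying both
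by a positive number, changes neither the hypothesis nor the conclusion. If
$G_k\in\ft_k$ for infinitely many $k$, take $L_k=G_k$. Otherwise we may assume
that
\begin{equation}\label{Norm}
 \|G_k\|=\dist(G_k,\ft_k)=1 .
\end{equation}

\smallskip
{\em Step 2. The fastest time scale.} If $\eta(G_k)>0$, put
$s=\eta(G_k)^{1/2}$ and take a channel $\Lambda$ within $s^2$ of $e^{sG_k}$.
Then $(\Lambda-I)/s$ belongs to $\fL(\cA)$ and differs from $G_k$ by $O(s)$. If
$\eta(G_k)=0$, then $G_k\in\fL(\cA)$. Thus $\dist(G_k,\fL(\cA))$ is negligible.

Let $z_i$ denote the eigenvalues of a map $G$, repeated according to
multiplicity. On the unit sphere of $\cC$ consider the following finite list of
functions of $G$: the distance to $\fL(\cA)$, the numbers $|\Real z_i|$ arranged
in increasing order, and the numbers $|z_i-z_j|$, $i<j$, arranged in increasing
order. They are continuous and semialgebraic (see Lemma~\ref{LA1}). We may
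assume that each of them, evaluated at $G_k$, is either negligible or bounded
below by a power of $\delta_k$. Let $f$ be the sum of those of the first kind.
Its zero set is nonempty by compactness. The \L ojasiewicz inequality, applied
to $f$ and the distance to this set, gives zeros $N_k$ of $f$ with
$N_k\approx G_k$. By H\"older continuity the functions of the second kind are
bounded below by a power of $\delta_k$ at $N_k$, too.

Thus $N_k\in\fL(\cA)\cap\cC$, and by~(\ref{Norm}) $N_k\notin\ft_k$ for large
$k$. Moreover, for some $p>0$, distinct eigenvalues of $N_k$ are at distance at
least $\delta_k^{\,p}$, and each eigenvalue satisfies
\begin{equation}\label{Gap}
 \Real z=0\qquad\text{or}\qquad\Real z\le-\delta_k^{\,p}.
\end{equation}

Surround the distinct eigenvalues of $N_k$ by circles of radius
$\delta_k^{\,p}/3$. By Cramer's rule the resolvent of $N_k$ is moderate on these
circles. Hence the corresponding Riesz projections $P_{k,i}$ of $N_k$ and
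$P'_{k,i}$ of $G_k$ are moderate, and $P'_{k,i}\approx P_{k,i}$. The map
$S_k=\sum_iP'_{k,i}P_{k,i}$ belongs to $\cC$ and satisfies $S_k\approx I$ and
$S_kP_{k,i}=P'_{k,i}S_k$. Replacing $G_k$ by $S_k^{-1}G_kS_k$ changes
$e^{tG_k}$ negligibly, uniformly in $t$. So from now on we may assume that
$G_k\in\cC$ commutes with all the $P_{k,i}$ and that $G_k\approx N_k$. The
normalization~(\ref{Norm}) will not be used again.

\smallskip
{\em Step 3. The case of a rotation.} Suppose that the $N_k$ have purely
imaginary spectrum. By Lemma~\ref{LA1}, $N_k\in\fD(\cA)$. In particular, $N_k$
is a linear combination of the $P_{k,i}$ and commutes with $G_k$. The induction
hypothesis applies to the $(m+1)$-dimensional spaces $\ft_k+\R N_k$ and gives
the required $L_k$.

\smallskip
{\em Step 4. The case of decay.} Otherwise we may assume that the sum $P_k$ of
the Riesz projections of $N_k$ for the imaginary eigenvalues differs from $I$.
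By Lemma~\ref{LA2} there are an algebra $\cB$, which we may take independent of
$k$, and channels $\iota_k:\cB\to\cA$ and $\varkappa_k:\cA\to\cB$ with
$\varkappa_k\iota_k=I$ and $\iota_k\varkappa_k=P_k$. In particular,
$\dim\cB<\dim\cA$. For a map $Y$ commuting with $P_k$ put
$Y^\flat=\varkappa_kY\iota_k$. This operation is multiplicative, and
$$
 Y\iota_k=\iota_kY^\flat,\qquad e^{tY^\flat}=\varkappa_ke^{tY}\iota_k .
$$
Hence $\eta(G_k^\flat)$ is negligible. The map $N_k^\flat$ and the elements of
$\ft_k^\flat$ belong to $\fL(\cB)$ and have imaginary spectrum, so they belong
to $\fD(\cB)$. We may assume that $\dim\ft_k^\flat$ is constant. The induction
hypothesis gives $L'_k\in\fL(\cB)$, commuting with $\ft_k^\flat$, such that
$\Theta(G_k^\flat,L'_k)$ is negligible.

Taking Laplace transforms, we find
$(I-L'_k)^{-1}\approx(I-G_k^\flat)^{-1}$. Since the $G_k^\flat$ are bounded,
this implies $L'_k\approx G_k^\flat\approx N_k^\flat$. So
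$F_k=L'_k-N_k^\flat$ is negligible. It commutes with $\ft_k^\flat$, and it
belongs to $\fL(\cB)$ because $-N_k^\flat\in\fD(\cB)$. By Lemma~\ref{LA2} there
is a negligible sequence $\widetilde F_k\in\fL(\cA)$ with
$\widetilde F_k\iota_k=\iota_kF_k$. The maps $e^{-D}\widetilde F_ke^{D}$,
$D\in\ft_k$, have the same properties. Averaging over the compact closure of the
group $\{e^D:D\in\ft_k\}$, we may assume that $\widetilde F_k\in\cC$. Put
$$
 L_k=N_k+\widetilde F_k .
$$
Then $L_k\in\fL(\cA)\cap\cC$, $L_k\approx N_k$, and
$L_k\iota_k=\iota_kL'_k$. The last identity is exact, and it gives
\begin{equation}\label{Slow}
 e^{tL_k}P_k=\iota_ke^{tL'_k}\varkappa_k\approx
 \iota_ke^{tG_k^\flat}\varkappa_k=e^{tG_k}P_k
 \qquad\text{uniformly in }t\ge0 .
\end{equation}

Let $\tau_k=\delta_k^{-p-1}$. Since $\tau_k$ is moderate, Duhamel's formula
gives $e^{tL_k}\approx e^{tN_k}\approx e^{tG_k}$ uniformly in
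$0\le t\le\tau_k$. By~(\ref{Gap}) and integration over the circles of Step~2,
the norm of $(I-P_k)e^{\tau_kN_k}$ is at most a moderate multiple of
$\exp(-2/(3\delta_k))$, which is negligible. Using~(\ref{Slow}), we conclude
that, uniformly in $t\ge\tau_k$,
$$
 e^{tL_k}\approx e^{(t-\tau_k)L_k}P_ke^{\tau_kN_k}\approx
 e^{(t-\tau_k)G_k}P_ke^{\tau_kN_k}\approx e^{tG_k}.
$$
Thus $\Theta(G_k,L_k)$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThStable}]
If the theorem is false, then for every $k$ there is a $G_k$ with
$\eta(G_k)\le1$ and
$$
 \Theta(G_k,L)>k\,\eta(G_k)^{1/k}\qquad\text{for all }L\in\fL(\cA).
$$
Here $\eta(G_k)>0$, since otherwise we could take $L=G_k$. Put
$\delta_k=\eta(G_k)^{1/k}$. As $\Theta(G_k,L)\le3$, we have $\delta_k\to0$, and
$\eta(G_k)=\delta_k^{\,k}$ is negligible. Lemma~\ref{LInduction} with $m=0$
gives $L_k$ such that $\Theta(G_k,L_k)$ is negligible along a subsequence. This
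contradicts $\Theta(G_k,L_k)>\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Under the condition~(\ref{Small}) take $G$ from Theorem~\ref{ThSolve}. Since the
$\Phi(t)$ are channels, (\ref{First}) gives $\eta(G)\le2c_0d^8\eps<1$. Apply
Theorem~\ref{ThStable} with $\cA=M_d$ and use~(\ref{First}) once more.
If~(\ref{Small}) fails, take $L=A$ and enlarge $C_d$.
\end{proof}

The same generator describes experiments with intermediate operations on the
system. In other words, the quantum regression formula holds uniformly in all
time arguments.

\begin{corollary}
Let $\eps\le1/11$ and let $L$ be as in {\rm Theorem~\ref{ThMain}}. Let
$\Phi_O(t)$ be the reduced dynamics obtained when maps $O_1,\dots,O_l$ of norm
at most one act on the system at times $0<s_1<\dots<s_l<t$. Then
$$
 \bigl\|\Phi_O(t)-e^{(t-s_l)L}O_l\cdots e^{(s_2-s_1)L}O_1e^{s_1L}\bigr\|
 \le e^{2l\eps}-1+(l+1)\,C_d\,\eps^\alpha .
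$$
\end{corollary}

\begin{proof}
The map $\Phi_O(t)$ is given by~(\ref{Dyson}) with the $O_j$ inserted at the
times $s_j$. In each diagram retain the connected components whose span
contains some $s_j$. By~$(*)$, every other chord lies between two consecutive
points of the set formed by $0$, $t$, the $s_j$ and the retained end points.
Summation over these chords replaces $U$ by $\Phi$. The term with no retained
component is $\Phi(t-s_l)O_l\cdots O_1\Phi(s_1)$. The connected diagrams whose
span contains a given point have total weight $\int s\,w(s)\,ds\le2\eps$. So the
other terms contribute at most $e^{2l\eps}-1$. It remains to apply
Theorem~\ref{ThMain} to each of the $l+1$ factors $\Phi$.
\end{proof}

\section{Two solvable examples}\label{Examples}

In both examples $d=2$ and the reservoir is in the vacuum state.

First let $H_S=0$, and let there be a single coupling term, with
$Q=\frac12\,\mathrm{diag}(1,-1)$ and
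$$
 C(t)=\int_0^\infty\nu^{\,p}e^{-\nu}e^{-\ri\nu t}d\nu
 =\frac{p!}{(1+\ri t)^{p+1}},\qquad p=1,2 .
$$
This is the pure dephasing model. The map $\Phi(t)$ multiplies the off-diagonal
entries of $\rho$ by the Gaussian average
$$
 \phi(t)=\exp\Bigl(-\lambda^2\int_0^t(t-s)\Real C(s)\,ds\Bigr)
 =\begin{cases}(1+t^2)^{-\lambda^2/2},&p=1,\\[2pt]
 \exp\bigl(-\lambda^2t^2/(1+t^2)\bigr),&p=2.\end{cases}
$$
Let $\delta(\lambda)$ be the infimum of $\sup_t\|\Phi(t)-e^{tG}\|$ over all
linear maps $G$. The semigroup law implies
\begin{equation}\label{Lower}
 |\phi(2t)-\phi(t)^2|\le\|\Phi(2t)-\Phi(t)^2\|
 \le3\delta(\lambda)+\delta(\lambda)^2,\qquad t\ge0 .
\end{equation}
For $p=2$ we have $\eps<\infty$, and the left side of~(\ref{Lower}) tends to
$e^{-\lambda^2}-e^{-2\lambda^2}$ as $t\to\infty$. Hence
$\liminf_{\lambda\to0}\delta(\lambda)/\lambda^2\ge1/3$, and the order of the
estimate~(\ref{First}) cannot be improved.

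For $p=1$ we have $|C(t)|=(1+t^2)^{-1}$, so the integral defining $\eps$
diverges logarithmically. Choose $t$ with $\phi(t)=1/2$. Then
$\phi(2t)\ge2^{-1-\lambda^2}$, and~(\ref{Lower}) gives
$\liminf_{\lambda\to0}\delta(\lambda)>0.08$. Thus the question of
Sect.~\ref{Intro} has a positive answer whenever the correlations are
$O(t^{-a})$ with $a>2$, and in general a negative one for $a=2$.

The second example shows that the generator of Theorem~\ref{ThMain} cannot be
replaced by the Davies generator. Let $H_S=|1\rangle\langle1|$, and let the
interaction be
$\lambda\,(|1\rangle\langle0|\otimes a(f)+|0\rangle\langle1|\otimes a^*(f))$,
where $a(f)$ is an annihilation operator. It has the form~(\ref{Ham}) with two
coupling terms. Suppose that the energy distribution $\mu$ of $f\ne0$ has a
smooth density supported in $[2,3]$, so that $\eps<\infty$. On the states with
one excitation $H$ is a Friedrichs model. It has an eigenvalue $z_\lambda$
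determined by
$$
 z_\lambda=1+\lambda^2v(z_\lambda),\qquad v(z)=\int\frac{d\mu(\nu)}{z-\nu},
$$
and the corresponding eigenvector has weight $1-O(\lambda^2)$ in the unperturbed
excited state. Therefore $\Phi(t)$ multiplies $|1\rangle\langle0|$ by
$e^{-\ri tz_\lambda}+O(\lambda^2)$, uniformly in $t$. The Davies semigroup
multiplies it by $e^{-\ri t(1+\lambda^2v(1))}$. The two frequencies differ by
$\lambda^4v(1)v'(1)+O(\lambda^6)$, and $v(1)v'(1)>0$. Consequently,
$\sup_t\|\Phi(t)-e^{tL_D}\|\to2$ as $\lambda\to0$.

\appendix
\section{Lindblad generators on a finite-dimensional algebra}\label{App}

The first lemma is a form of the results of~\cite{GKS,Lin}. We include a proof
because we need the linear dependence on the generator.

\begin{lemma}\label{LA1}
The set $\fL(\cA)$ is a closed convex semialgebraic cone. It contains
$\fD(\cA)$ and the maps $\Lambda-I$ where $\Lambda$ is a channel. A map $L$
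belongs to $\fL(\cA)$ if and only if $\Tr Lx=0$ for all $x$ and
\begin{equation}\label{GKSL}
 Lx=\Psi x+\xi x+x\xi^*
\end{equation}
with $\Psi$ completely positive and $\xi\in\cA$. One can choose $\Psi$ and $\xi$
to be real linear functions of $L$. If $L\in\fL(\cA)$ has purely imaginary
spectrum, then $L\in\fD(\cA)$.
\end{lemma}

\begin{proof}
The set is clearly closed, and it is a convex cone by the Trotter formula. The
same formula shows that the stated conditions are sufficient. A map $L$ belongs
to $\fL(\cA)$ if and only if $(I-sL)^{-1}$ exists and is a channel for every
$s>0$. So $\fL(\cA)$ is semialgebraic by the Tarski--Seidenberg theorem.

Let $L\in\fL(\cA)$ and expand $e^{tL}$ to first order in $t$. The components of
$L$ acting between different blocks of $\cA$ are completely positive. For the
component acting within one block, let $J$ be its Choi matrix and $\Omega$ the
maximally entangled unit vector. With $\Pi=1-|\Omega\rangle\langle\Omega|$ we
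have $\Pi J\Pi\ge0$ and
$$
 J=\Pi J\Pi+|v\rangle\langle\Omega|+|\Omega\rangle\langle v|,\qquad
 v=J\Omega-\tfrac12\langle\Omega,J\Omega\rangle\Omega .
$$
The last two terms form the Choi matrix of a map $x\mapsto\xi x+x\xi^*$. This
gives~(\ref{GKSL}) with $\Psi$ and $\xi$ linear in $L$.

If the spectrum of $L$ is imaginary, then $L$ is diagonalizable because its
semigroup is bounded. So $e^{t_jL}\to I$ for some $t_j\to\infty$, and
$e^{-tL}=\lim e^{(t_j-t)L}$ is a channel. Thus $-L\in\fL(\cA)$, and both $\Psi$
and $-\Psi$ are completely positive. Hence $\Psi=0$, and the trace condition
gives $\xi^*=-\xi$.
\end{proof}

\begin{lemma}\label{LA2}
Let $N\in\fL(\cA)$ and let $P$ be the Riesz projection of $N$ for its imaginary
eigenvalues. Then there are an algebra $\cB=\bigoplus_jM_{n_j}$ and channels
$\iota:\cB\to\cA$, $\varkappa:\cA\to\cB$ with $\varkappa\iota=I$ and
$\iota\varkappa=P$. For each $F\in\fL(\cB)$ there is an
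$\widetilde F\in\fL(\cA)$ such that
$$
 \widetilde F\iota=\iota F,\qquad\|\widetilde F\|\le C\|F\|,
$$
where $C$ depends only on $\cA$.
\end{lemma}

\begin{proof}
The imaginary eigenvalues of $N$ are semisimple, so $P=\lim e^{t_jN}$ for some
$t_j\to\infty$, and $P$ is a channel. We use the structure theorem for fixed
points (see~\cite{BNPV} or~\cite[Theorem~6.14]{Wolf}): for a channel on $M_D$
there are an orthogonal decomposition
$\C^D=\bigoplus_j(\C^{n_j}\otimes\C^{m_j})\oplus\C^{m_0}$ and invertible density
matrices $\sigma_j$ such that the fixed points are exactly the matrices
$$
 \iota(x)=\bigoplus_j(x_j\otimes\sigma_j)\oplus0,\qquad
 x=(x_j)\in\cB:=\bigoplus_jM_{n_j}.
$$
Apply it to the channel on $M_D\supset\cA$ which first deletes the off-diagonal
blocks and then acts by $P$. Its fixed points form the range of $P$.

Put $\theta(x)=\bigoplus_j(x_j\otimes1)\oplus0$. This matrix belongs to $\cA$,
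being the product of $\iota(x)$ and the pseudo-inverse of $\iota(1)$. Define the
completely positive map $\varkappa_0:\cA\to\cB$ by
$\Tr(x\,\varkappa_0\rho)=\Tr(\theta(x)\rho)$. It does not increase the trace,
and $\varkappa_0\iota=I$. Hence $\varkappa=\varkappa_0P$ is a channel with
$\varkappa\iota=I$ and $\iota\varkappa=P$.

Write $F$ in the form~(\ref{GKSL}) with $\|\Psi\|+\|\xi\|\le C\|F\|$. The
constant may be taken to depend only on $\cA$, since there are finitely many
possible $\cB$. Set
$$
 \widetilde F\rho=\iota\Psi\varkappa_0\rho+\theta(\xi)\rho+\rho\,\theta(\xi)^* .
$$
Then $\Tr\widetilde F\rho=\Tr F\varkappa_0\rho=0$, so
$\widetilde F\in\fL(\cA)$ by Lemma~\ref{LA1}. The identity
$\theta(\xi)\iota(x)=\iota(\xi x)$ and its adjoint give
$\widetilde F\iota=\iota F$. Finally,
$\|\widetilde F\|\le\|\Psi\|+2\|\xi\|$.
\end{proof}

\end{document}
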